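\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deffo}[thm]{Definition}
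\newtheorem{remm}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp uniform estimates for random matrix products]{Sharp uniform estimates for random matrix products without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bernstein type inequality for heavy tailed random walks on linear groups over local fields. It holds at every scale of deviation, needs only a first logarithmic moment, and is uniform over weakly compact sets of irreducible measures. No strong irreducibility, contraction or gap between Lyapunov exponents is assumed. We also determine exactly which measures have a neighborhood on which the inequality holds: near any other measure, even the law of large numbers for vectors fails. As a consequence, we obtain the uniform large deviation estimates of Hurtado and Raman with optimal rates, with their dependence on the size of the deviation, and under weaker hypotheses.
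\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Main results}

Let $\KK$ be a local field. We give $V=\KK^d$ the Euclidean or Hermitian norm if $\KK=\R$ or $\C$, and the maximum norm otherwise. The size of $g\in\GL_d(\KK)$ is measured by
\[ \xi(g):=1+\log\max\{\|g\|,\|g^{-1}\|\}\geq 1. \]
Given a Borel probability measure $\mu$ on $\GL_d(\KK)$, let $g_1,g_2,\dots$ be i.i.d.\ with law $\mu$, and put $A_n=g_n\cdots g_1$ and $\xi_i=\xi(g_i)$. Let $\mathcal P^1_{\log}$ be the set of $\mu$ with $\int\xi\,d\mu<\infty$. It carries the logarithmic Wasserstein topology $W^1_{\log}$ of \cite{HR}, in which convergence means weak convergence together with uniform integrability of $\xi$. For $\mu\in\mathcal P^1_{\log}$ the top Lyapunov exponent is $\lambda_1(\mu)=\lim\frac1n\E\log\|A_n\|$. For a unit vector $x$ we study
\[ S_n(x):=\log\|A_nx\|-n\lambda_1(\mu),\qquad Z_n(x):=\max_{0\le k\le n}|S_k(x)|. \]

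Hurtado and Raman \cite[Theorems 1.6, 1.8, 1.11]{HR} bound $\P[|S_n(x)|>n\ve]$, for fixed $\ve$, uniformly over a set $K$ of strongly irreducible and contracting measures. The set $K$ must be compact in a Wasserstein topology adapted to the moment condition. The bound is polynomial in $n$ when $\xi$ has a moment of order $p$, is $Ce^{-cn^{.99\delta}}$ when $\xi^\delta$ has an exponential moment, and is $Ce^{-cn}$ when $\xi$ does. They point out that their method does not show how the constants depend on $\ve$, and they suggest that bounded moments might replace compactness.

We prove one inequality which covers all of these regimes. Its natural hypothesis is the following. A subspace is \emph{invariant} if it is preserved by $\supp\mu$, and $\mu$ is \emph{irreducible} if only $0$ and $V$ are invariant. For invariant $W$, the top exponents of the induced walks are denoted $\lambda_1(\mu,W)$ and $\lambda_1(\mu,V/W)$.

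\begin{deffo}
A measure $\mu\in\mathcal P^1_{\log}$ is \emph{essentially irreducible} if $\lambda_1(\mu,V/W)<\lambda_1(\mu)$ for every invariant subspace $W\neq0,V$.
\end{deffo}

Irreducible measures in $\mathcal P^1_{\log}$ satisfy this vacuously. For $y\ge1$ we set
\[ h_\mu(y):=\int\min\Big\{\frac{\xi^2}{y^2},\frac{\xi}{y}\Big\}\,d\mu . \]

\begin{thm}\label{main}
Let $K$ be a set of probability measures on $\GL_d(\KK)$ such that either
\begin{enumerate}
\item $K$ is compact in the weak topology and every $\mu\in K$ is irreducible, or
\item $K$ is compact in the $W^1_{\log}$ topology and every $\mu\in K$ is essentially irreducible.
\end{enumerate}
Then there is $C=C(K)$ such that for every $\mu\in K\cap\mathcal P^1_{\log}$, every unit vector $x$, and all $n\ge1$, $y\ge1$, $s\ge0$,
\begin{equation}\label{master}
\P\Big[Z_n(x)>\sum_{i=1}^n\xi_i1_{\{\xi_i>y\}}+Cy\big(nh_\mu(y)+s\big)\Big]\le 2e^{-s}.
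\end{equation}
The same constant works on a neighborhood of $K$ in the respective topology.
\end{thm}

Thus the factors larger than $y$ contribute at most their own size, and the others obey Bernstein's inequality as if they commuted. For estimates on a neighborhood, the algebraic hypothesis cannot be weakened.

\begin{thm}\label{converse}
Suppose $\mu\in\mathcal P^1_{\log}$ is not essentially irreducible. Then there are $g_0\in\SL_d(\KK)$ and a unit vector $x$ such that, for every $\theta\in(0,1]$, the walk with law $(1-\theta)\mu+\theta\,\delta_{g_0}*\mu$ satisfies $\limsup S_n(x)/n<0$ almost surely. Consequently, \eqref{master} holds on some $W^1_{\log}$ neighborhood of a measure if and only if that measure is essentially irreducible.
\end{thm}

In the three moment regimes of \cite{HR}, Theorem \ref{main} gives the same bounds as for sums of i.i.d.\ real variables.

\begin{cor}\label{regimes}
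Let $K$ be as in Theorem \ref{main}, let $\mu\in K$, and put $Q_n(\ve)=\sup_{\|x\|=1}\P[Z_n(x)>n\ve]$. The following hold for all $n\ge1$ and $\ve>0$.
\begin{enumerate}
\item If $p>1$ and $\int\xi^p\,d\mu\le M$, then
\[ Q_n(\ve)\le C\ve^{-p}n^{1-p}+Ce^{-cn\ve^2}, \]
and the second term can be omitted when $p\le2$.
\item Under the same assumption, $\sum_n n^{p-2}Q_n(\ve)\le C_\ve$.
\item If $\alpha>0$, $0<\delta\le1$ and $\int e^{\alpha\xi^\delta}d\mu\le M$, then
\[ Q_n(\ve)\le C\exp\big(-c\min\{n\ve^2,(n\ve)^\delta\}\big). \]
\end{enumerate}
The positive constants $C,c$ depend only on $K,M$ and $p$ (or $\alpha,\delta$), and $C_\ve$ depends also on $\ve$. The same bounds hold with $\|A_k\|$ in place of $\|A_kx\|$.
\end{cor}

Compared with \cite{HR}, irreducibility replaces strong irreducibility and contraction, and weak compactness with a moment bound replaces Wasserstein compactness. The exponent $.99\delta$ becomes $\delta$, and $\ve$ may be as small as the central limit scale $n^{-1/2}$. The exponents $1-p$ and $\delta$ are optimal (Section \ref{optimalsec}).

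\begin{remm}\label{correction}
In \cite[Theorem 1.6]{HR} the polynomial case is stated with a single majorant $C_n\ge\sup_{\mu\in K}\P[|S_n(x)|>n\ve]$ such that $\sum n^{p-2}C_n<\infty$. We show in Section \ref{optimalsec} that such a majorant need not exist. The supremum over $\mu$ has to be taken outside the sum, as in part (2) above.
\end{remm}

Matrix coefficients need an additional hypothesis, since for a fixed rotation they can vanish at any prescribed time. A gap between the first two Lyapunov exponents is enough. The following removes the assumption on exterior squares made in \cite[Theorem 1.10]{HR}.

\begin{thm}\label{coefficients}
Let $K$ be compact in $W^1_{\log}$, and suppose that every $\mu\in K$ is irreducible with $\lambda_1(\mu)>\lambda_2(\mu)$. Then for $0<\ve\le1$ the bounds of Corollary \ref{regimes} also hold for
\[ \sup_{\|f\|=\|x\|=1}\P\big[\,\big|\log|f(A_nx)|-n\lambda_1(\mu)\big|>n\ve\big],\qquad f\in V^*,\ x\in V. \]
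\end{thm}

\subsection{Background on random matrix products}

For a single measure, exponential large deviation estimates go back to Le Page \cite{LP}. Polynomial moments were treated by Benoist and Quint \cite{BQ}, and semi-exponential moments and moderate deviations by Cuny, Dedecker and Merlev\`ede \cite{CDM}. Aoun and Sert \cite{AS} derive subgaussian inequalities for bounded walks from a solution of the Poisson equation. P\'eneau \cite{Pe} proves exponential contraction estimates for strongly irreducible proximal measures with no moment assumption. Recently Barrientos and Malicet \cite{BM} obtained the bound $Ce^{-cn\ve^2}$, for small $\ve$, for a measure with an exponential moment and $\lambda_1>\lambda_2$. For one measure and one $\ve$ it is known that no gap is needed; see \cite[Proposition 4.1]{BQ} and \cite[Theorem 4.1]{AEV}.

Estimates uniform in the measure were obtained before \cite{HR} by Tsay \cite{Ts} and by Duarte and Klein \cite{DK16}. Duarte and Graxinha \cite{DG} extend the spectral method to unbounded and possibly non-invertible matrices, assuming exponential moments, quasi-irreducibility and $\lambda_1>\lambda_2$. In \cite{DK20}, Duarte and Klein remove irreducibility for the norm $\|A_n\|$, for finitely supported $2\times2$ cocycles with fixed weights and a gap. That result concerns a finer topology and is not contained in ours.

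The main difficulty without a gap is visible in a classical example. Let $\mu$ be uniform on $\mathrm{diag}(2,1/2)$ and the quarter turn. Then $\E S_n(x)$ is bounded when $x$ lies on a coordinate axis, and has order $\sqrt n$ otherwise. So the Poisson equation has no bounded solution, and the usual reduction to a martingale is unavailable. Nearby measures imitate this behavior for arbitrarily long times. We therefore argue by induction over the finite unions of subspaces near which the walk can linger.

Several ingredients are classical. The use of finite unions of subspaces is inspired by Furstenberg's argument on atoms of stationary measures \cite{Fu}. Irreducibility enters through quasi-multiplicativity of norms, as in \cite{Fe}. The dyadic martingale decomposition is of the kind used in \cite{MW,PU}, and the stopping arguments follow Ottaviani's inequality and the John--Nirenberg lemma. The steps that we believe to be new are the induction (Proposition \ref{trapprop}) and the count of record times (Lemma \ref{records}), which lets the induction run under a second moment.

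\subsection{Outline of the paper}
In Section \ref{prelimsec} we derive from the algebraic hypotheses a quantitative property which is stable under perturbation. In Section \ref{coresec} we show that this property bounds $Z_n(x)$ in $L^2$ by a multiple of $\sqrt n$. In Section \ref{ldesec} we apply this bound to truncated measures and deduce the large deviation estimates. Section \ref{optimalsec} concerns optimality.

\section{Preliminaries and quantitative forms of irreducibility}\label{prelimsec}
\subsection{Conventions}
We write $\cF_n$ for the $\sigma$-algebra generated by $g_1,\dots,g_n$, and $\|\cdot\|_2$ for the norm of $L^2(\P)$. For a unit vector $v$, we let $v_n$ be a unit multiple of $A_nv$. The choice of multiple will not matter. For a bounded stopping time $\tau$, the process $(S_{\tau+k}(v)-S_\tau(v))_k$ is, given $\cF_\tau$, a copy of $(S_k(v_\tau))_k$. We call this the Markov property. An integer is \emph{dyadic} if it is a power of $2$.

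Every subspace $W\subset V$ is isometric to $\KK^{\dim W}$. There is a projection $\pi_W$ onto $W$ such that $\pi_W$ and $1-\pi_W$ have norm at most one and $\|v-\pi_Wv\|=\dist(v,W)$. In the non-Archimedean case, this holds because the unit ball of $W$ is a direct summand of the unit ball of $V$. For the standard basis we have
\begin{equation}\label{basis}
\max_i\|Be_i\|\le\|B\|\le d\max_i\|Be_i\|.
\end{equation}
Also $\|Bv\|\ge\|B\||f(v)|$ for some unit linear form $f$ depending on $B$. Hence the average of $\log\|Bv\|$ over the unit sphere differs from $\log\|B\|$ by a bounded amount. It follows that for $\mu\in\mathcal P^1_{\log}$ and any $\lambda'\in\R$,
\begin{equation}\label{identify}
|\lambda_1(\mu)-\lambda'|\le\liminf_{n\to\infty}\frac1n\sup_{\|v\|=1}\big|\E\log\|A_nv\|-n\lambda'\big|.
\end{equation}

\subsection{Vectors in general position}
Let $U\subset V$ have dimension $s\ge1$ and let $0<\eta<1$. A sequence in the unit ball of $U$ is \emph{$\eta$-free} if each term has distance greater than $\eta$ from every subspace spanned by at most $s-1$ earlier terms, including the zero subspace.

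\begin{lem}\label{free}
\begin{enumerate}
\item If $B:U\to V$ is a nonzero linear map, then at most $s-1$ terms $z$ of an $\eta$-free sequence satisfy $\|Bz\|<s^{-1}\eta^s\|B\|$.
\item Let $B$ be a random nonzero linear map $U\to V$, and $0<\delta<1$. There is a family of at most $(1+d/\delta)^d$ proper subspaces of $U$ such that
\[ \P\big[\|Bz\|<d^{-1}\eta^d\|B\|\big]<\delta \]
for every $z$ in the unit ball of $U$ at distance greater than $\eta$ from all of them.
\end{enumerate}
\end{lem}
\begin{proof}
The exterior product of any $s$ terms has norm greater than $\eta^s$. By Cramer's rule, each unit vector of $U$ is a combination of these terms with coefficients at most $\eta^{-s}$ in absolute value. This gives (1).

For (2), consider the vectors of the unit ball for which the probability is at least $\delta$. Taking expectations in (1), an $\eta$-free sequence of such vectors has length at most $d/\delta$. Choose a maximal one, and take the subspaces spanned by at most $s-1$ of its terms.
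\end{proof}

\subsection{Spreading measures}
\begin{deffo}
Let $0<\kappa\le1/2$ and $r\ge1$. A measure $\mu$ is \emph{$(\kappa,r)$-spreading} if there is a Borel set $\cG$ of matrices such that
\begin{gather}
\P[A_n\notin\cG]\le\kappa^3/4\quad\text{for all }n\ge0,\label{S1}\\
\mu\{g:\xi(g)\le r,\ \|Bgx\|\ge e^{-r}\|B\|\}\ge2\kappa\quad\text{for all }B\in\cG,\ \|x\|=1.\label{S2}
\end{gather}
\end{deffo}

For an injective linear map $\Lambda:U\to V$, with $U\subset V$ a nonzero subspace, we define random norms on $U$ by
\begin{equation}\label{normk}
|z|_k:=\frac{\|A_k\Lambda z\|}{\|A_k\Lambda\|}\le\|z\|.
\end{equation}
For a spreading measure, vectors which have become short have a definite chance of being short at a given later time.

\begin{lem}\label{persist}
Let $\mu$ be $(\kappa,r)$-spreading and $k\le T$. Given $\cF_k$, with probability at least $\kappa$ we have $|z|_T\le e^{2r}|z|_k$ for all $z\in U$.
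\end{lem}
\begin{proof}
Writing $A_n=Bg_1$, conditions \eqref{S1} and \eqref{S2} give $\P[\|A_nx\|\ge e^{-2r}\|A_n\|]\ge\kappa$ for all $n$ and all unit $x$. Choose a unit $w$ with $\|A_k\Lambda w\|=\|A_k\Lambda\|$, and apply this to $A'=g_T\cdots g_{k+1}$ and the direction of $A_k\Lambda w$. With conditional probability at least $\kappa$ we get $\|A_T\Lambda\|\ge e^{-2r}\|A'\|\|A_k\Lambda\|$. On the other hand $\|A_T\Lambda z\|\le\|A'\|\|A_k\Lambda z\|$ always.
\end{proof}

To verify the spreading property we use a lemma of Furstenberg--Kifer \cite{FK} and Hennion \cite{He}. We recall the argument, which works over any local field.

\begin{lem}\label{fkh}
If $\mu$ is essentially irreducible, then $\frac1m\inf_{\|x\|=1}\E\log\|A_mx\|\to\lambda_1(\mu)$.
\end{lem}
\begin{proof}
Suppose not. A limit of Ces\`aro averages is then a stationary measure on projective space for which $\log(\|gx\|/\|x\|)$ has mean $\lambda'<\lambda_1(\mu)$. By ergodic decomposition and Birkhoff's theorem, some $x\ne0$ satisfies $\limsup\frac1n\log\|A_nx\|\le\lambda'$ almost surely. The vectors with this property form an invariant subspace $W\neq0,V$ with $\lambda_1(\mu,W)\le\lambda'$. This contradicts the block triangular identity $\lambda_1(\mu)=\max\{\lambda_1(\mu,W),\lambda_1(\mu,V/W)\}$ of \cite[Lemma 3.6]{FK}.
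\end{proof}

To remove periodicity, we put $\ell=d^2$ and $\bar\mu=\frac1\ell\sum_{j=1}^\ell\mu^{*j}$. The map $\mu\mapsto\bar\mu$ is continuous in both of our topologies. It does not change the invariant subspaces, and it multiplies all exponents by $(\ell+1)/2$.

\begin{prop}\label{spreadprop}
Let $\mu_0$ be irreducible (resp.\ essentially irreducible). There are $\kappa,r$ such that $\bar\mu$ is $(\kappa,r)$-spreading for all $\mu$ in a weak (resp.\ $W^1_{\log}$) neighborhood of $\mu_0$.
\end{prop}
\begin{proof}
We show that all $\nu$ near $\nu_0=\bar\mu_0$ are spreading. Two nonzero invariant subspaces $W_1,W_2$ cannot intersect trivially, since $V$ would then embed in $V/W_1\oplus V/W_2$, whose exponent is too small. So there is a smallest nonzero invariant subspace $W_0$. For $0<\eta\le1$ let
\[ \cG_\eta=\{B\ne0:\|B|_{W_0}\|\ge\eta\|B\|\}. \]

Let $\cA$ be the linear span of $\supp\nu_0$. The spans of the words of lengths $1,\dots,j$ in $\supp\mu_0$ stabilize by $j=d^2$, so $\cA$ is closed under multiplication. Thus $\cA x\supset W_0$ for every $x\ne0$. The function $\phi\mapsto\nu_0\{\phi\ne0\}$ is positive and lower semi-continuous on the unit sphere of $\cA^*$. Fix $\kappa>0$ such that it exceeds $2\kappa$ everywhere. Then $\nu_0\{g:Bgx\ne0\}>2\kappa$ whenever $x\neq0$ and $B|_{W_0}\ne0$.

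Fix $\eta$. For $B\in\cG_\eta$ and $x$, both of norm one, there is $r$ such that the open set $\{g:\xi(g)<r,\ \|Bgx\|>2e^{-r}\}$ has $\nu_0$-measure greater than $2\kappa$. This persists for $\nu$ weakly close to $\nu_0$. On this set $\|B'gx'\|>e^{-r}$ for all $(B',x')$ near $(B,x)$. By compactness, \eqref{S2} holds for $\cG_\eta$ on a weak neighborhood of $\nu_0$, with $r$ depending on $\eta$. Note that $\kappa$ does not depend on $\eta$.

If $W_0=V$, then \eqref{S1} is trivial. Otherwise let $\lambda=\lambda_1(\nu_0)$, $\gamma=\lambda-\lambda_1(\nu_0,V/W_0)>0$ and $\ve=\gamma\kappa^3/8$. For $\|B\|=1$ put $F(B)=\E\log\|BA_m\|$. By Lemma \ref{fkh}, we can fix $m$ so that the $\nu_0$-walk satisfies
\[ \inf_{\|x\|=1}\E\log\|A_mx\|>m(\lambda-\ve),\qquad \sup_B F(B)<m(\lambda+\ve),\qquad \sup_{B|_{W_0}=0}F(B)<m(\lambda-\gamma+\ve). \]
The integrands are continuous and dominated by $\xi_1+\dots+\xi_m$. So the expectations are jointly continuous in $x$ or $B$ and in the law, for the $W^1_{\log}$ topology. By compactness there is $\eta>0$ such that the three inequalities hold for all $\nu$ near $\nu_0$, with the last supremum taken over $B\notin\cG_\eta$.

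For such $\nu$, we may view $A_{n+m}$ as a product of length $n$ multiplied by $m$ further factors, either on the left or on the right. The two viewpoints give respectively
\[ m(\lambda-\ve)\le\E\log\|A_{n+m}\|-\E\log\|A_n\|\le m(\lambda+\ve)-m\gamma\,\P[A_n\notin\cG_\eta]. \]
Hence $\P[A_n\notin\cG_\eta]\le2\ve/\gamma=\kappa^3/4$ for every $n$.
\end{proof}

\section{Uniform second moment estimates for spreading measures}\label{coresec}

In this section $\mu$ is $(\kappa,r)$-spreading and $\sigma^2:=\int\xi^2d\mu<\infty$. We write $\lambda=\lambda_1(\mu)$. Note that $\sigma\ge1$ and $|\lambda|\le\sigma$.

\begin{thm}\label{core}
There is $C=C(d,\kappa,r)$ such that $\|Z_n(x)\|_2\le C\sigma\sqrt n$ for all $n$ and all unit $x$.
\end{thm}

We use the notation
\[ u_n(v)=\E S_n(v),\qquad a(n)=\sup_{\|v\|=1}\|Z_n(v)\|_2,\qquad \Theta(n)=\max\Big\{\sigma,\max_{1\le k\le n}\frac{a(k)}{\sqrt k}\Big\},\qquad b(n)=\Theta(n)\sqrt n. \]
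The sequence $a$ is nondecreasing, and it is subadditive by the Markov property. So $\Theta(1)\le2\sigma$ and $\Theta(2n)\le2\Theta(n)$. Also $|u_{n+k}-u_n|\le a(k)$. Our goal is to bound $\Theta/\sigma$.

\subsection{Reduction to a single vector}
\begin{lem}\label{onevector}
Let $T\ge2$ and $t\ge\sigma\sqrt T$. Suppose some unit vector $x$ satisfies
\[ \P[|S_n(x)-u_n(x)|>t]\le\kappa^3/4\qquad(0\le n\le T). \]
Then $a(T)\le C(\kappa,r)\,t$.
\end{lem}
\begin{proof}
Put $c_n=u_n(x)$, $N=T-1$, $t_1=t+r+3\sigma$ and $X_n=\log\|A_n\|-n\lambda$. We have $|c_{n+1}-c_n|\le2\sigma$. We claim that for all unit $v$ and $n\le N$,
\begin{equation}\label{twosided}
\P[S_n(v)>c_n+t_1]\le\kappa^2/4,\qquad \P[S_n(v)\ge c_n-t_1]\ge\kappa.
\end{equation}
Write $A_{n+1}=Bg_1$, so that $X=\log\|B\|-n\lambda$ has the law of $X_n$. Given $B\in\cG$, we have $S_{n+1}(v)\ge X-r-\sigma$ with probability at least $2\kappa$. For $v=x$ this gives
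\[ 2\kappa\big(\P[X_n>c_n+t_1]-\kappa^3/4\big)\le\P[S_{n+1}(x)>c_{n+1}+t]\le\kappa^3/4. \]
The first bound follows because $S_n(v)\le X_n$. Next, $X_n\ge S_n(x)\ge c_n-t$ with probability at least $1-\kappa^3/4$. Hence $\P[S_{n+1}(v)\ge c_{n+1}-t_1]\ge2\kappa(1-\kappa^3/2)\ge\kappa$, which is the second bound.

We now show that $c_n$ is nearly linear. Let $k+l\le N$. By the hypothesis, \eqref{twosided} and the Markov property, $|S_{k+l}(x)-c_k-c_l|\le2t_1$ with probability at least $(1-\kappa^3/4)(\kappa-\kappa^2/4)>\kappa^3/4$. Therefore $|c_{k+l}-c_k-c_l|\le3t_1$. Put $\beta=c_N/N$ and $f(n)=c_n-n\beta$. Then $|\beta|\le2\sigma$ and $|f(k)+f(N-k)|\le3t_1$. So some $k\le N/2$ has $|f(k)|\ge\max_{[0,N]}|f|-3t_1$. As $2|f(k)|\le|f(2k)|+3t_1$, we get $\max_{[0,N]}|f|\le9t_1$. With $S'_n=S_n-n\beta$ and $t_2=10t_1$, we have for all $v$ and $n\le N$
\[ \P[S'_n(v)>t_2]\le\kappa^2/4,\qquad\P[S'_n(v)\ge-t_2]\ge\kappa. \]

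Let $\tau$ be the first $k$ with $|S'_k(v)|>2t_2$. Let $P_+$ and $P_-$ be the probabilities that $\tau\le N$ with $S'_\tau(v)$ positive and negative respectively. The Markov property at $\tau$ gives
\[ \kappa P_+\le\P[S'_N(v)>t_2]\le\kappa^2/4,\qquad \kappa\le\P[S'_N(v)\ge-t_2]\le1-P_-+\kappa^2/4. \]
Hence $\P[\tau\le N]\le1-\kappa/2$. Let $a'=\sup_v\|\max_{k\le N}|S'_k(v)|\|_2$, which is finite. Up to time $\min\{\tau,N\}$ we have $|S'_k(v)|\le2t_2+3\sigma+\max_{i\le N}\xi_i$. Restarting at $\tau$,
\[ a'\le2t_2+3\sigma+\sigma\sqrt N+\sqrt{1-\kappa/2}\;a', \]
so $a'\le Ct$. Finally $|\E S'_{jN}(v)|\le ja'$ for all $j$ and $v$, so \eqref{identify} gives $N|\beta|\le a'$. Thus $a(T)\le a(N)+2\sigma\le2a'+2\sigma$.
\end{proof}

\subsection{Record times}
A large factor can make a vector very short in one step. The next lemma shows that there are only boundedly many times, on average, at which this happens to a vector that has never been short before.

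Fix $\Lambda:U\to V$ as in \eqref{normk} and numbers $R,L$. We call $k\ge1$ an \emph{$(R,L)$-record} if there is a \emph{witness} $z\in U$, with $\|z\|\le1$, such that
\[ |z|_j>e^{-R}\ \text{ for all }0\le j<k,\qquad |z|_k<e^{-LR}. \]

\begin{lem}\label{records}
There are $L=L(d)\ge2$ and $C=C(d,\kappa)$ such that, for every $\Lambda$, every $T$ and every $R\ge2r+\log(4d)$, the expected number of $(R,L)$-records in $[1,T]$ is at most $C$.
\end{lem}
\begin{proof}
We induct on $s=\dim U$. If $s=1$ then $|z|_k=\|z\|$, and there are no records for $L=2$. Let $s\ge2$, and suppose $L',C'$ work in all smaller dimensions. Put
\[ \eta=e^{-(2L'+3)R},\qquad L=s(2L'+3)+1. \]
For each record $k\le T$ choose an $\cF_k$-measurable witness $z_k$ from a countable dense subset of the unit ball. Call $k$ \emph{principal} if $z_k$ has distance greater than $\eta$ from every subspace spanned by at most $s-1$ witnesses of earlier principal records. The principal witnesses form an $\eta$-free sequence.

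By Lemma \ref{persist}, given $\cF_k$, a principal witness satisfies $|z_k|_T<e^{2r-LR}<\eta^s/s$ with probability at least $\kappa$. By Lemma \ref{free}(1), at most $s-1$ of them do so simultaneously. Hence the conditional expectation of the number of principal records after any stopping time is at most $d/\kappa$. By Markov's inequality and iteration, their total number $Y$ satisfies $\P[Y\ge j\lceil2d/\kappa\rceil]\le2^{-j}$. In particular $\E Y^{d+1}$ is bounded in terms of $d$ and $\kappa$.

Let $\tau$ be the $i$th principal record. Let $U'$ be spanned by $z_\tau$ and at most $s-2$ earlier principal witnesses. There are at most $i^d$ choices, and each is $\cF_\tau$-measurable. Every non-principal record $k$ satisfies $k>\tau$ and $\dist(z_k,U')\le\eta$ for some such pair $(\tau,U')$; the zero subspace does not occur because $\|z_k\|>e^{-R}>\eta$. We bound the number of these $k$ for a fixed pair.

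For such $k$, the vector $z'=\pi_{U'}z_k$ satisfies
\[ |z'|_j>e^{-R}-\eta\ge e^{-2R}\quad(j<k),\qquad |z'|_k<2\eta. \]
Let $n_j\le1$ be the maximum of $|\cdot|_j$ on the unit ball of $U'$. Then $n_j>e^{-2R}$ for all $j<k$. So each of the records under consideration, except possibly the last, has $n_k>e^{-2R}$. For these,
\[ |z'|_j/n_j>e^{-2R}\quad(\tau\le j<k),\qquad |z'|_k/n_k<2\eta e^{2R}\le e^{-2L'R}. \]
The norms $|\cdot|_j/n_j$ on $U'$ are those attached by \eqref{normk} to the map $A_\tau\Lambda|_{U'}$ and the sequence $g_{\tau+1},g_{\tau+2},\dots$. Thus $k-\tau$ is a $(2R,L')$-record for these data. By induction, the conditional expectation given $\cF_\tau$ of the number of such $k$ is at most $1+C'$. Summing over the pairs, the expected number of all records is at most $\E Y+(1+C')\E Y^{d+1}$.
\end{proof}

\subsection{Induction on finite unions of subspaces}
Put $q=\lceil(1+8d/\kappa)^d\rceil$. A \emph{configuration} $\cZ$ is a finite set of nonzero subspaces of $V$. Its \emph{weight} is $\sum_{W\in\cZ}(q+1)^{\dim W}$. Replacing one member by at most $q$ of its proper subspaces lowers the weight. We write $\dist(v,\cZ)$ for the distance to the union of the members, which is infinite if $\cZ$ is empty.

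\begin{deffo}
An \emph{$(\omega,M,T)$-trap} consists of a configuration $\cZ$ of weight at most $\omega$ and a unit vector $x$ such that
\[ \P\big[\dist(x_k,\cZ)\le e^{-Mb(T)}\text{ for all }0\le k\le T\big]\ge1-1/M. \]
\end{deffo}

\begin{prop}\label{trapprop}
For each integer $\omega\ge0$ there is $M_\omega\ge4$, depending only on $\omega,d,\kappa,r$, with the following property. If $T$ is dyadic and an $(\omega,M_\omega,T)$-trap exists, then $\Theta(T)\le M_\omega\sigma$.
\end{prop}

Theorem \ref{core} follows at once, since $\cZ=\{V\}$ gives a trap of weight $(q+1)^d$ for all $M$ and $T$.

The idea of the proof is as follows. As long as a lighter trap exists, induction applies. On the first time scale at which the inductive bound fails, there is no lighter trap, and so the walk must visit the generic part of a member of $\cZ$. Generic vectors of one subspace grow in almost the same way. This lets us compare starting points, and a martingale argument then handles all larger time scales.

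\begin{proof}
There is no trap of weight zero, so we take $M_0=4$. Let $\omega\ge1$ and $M'=M_{\omega-1}$. Below, $C$ denotes constants which depend only on $d,\kappa,r,M'$, and in particular not on $M$. We will show that if $M\ge C$, $T$ is dyadic and $(\cZ,x)$ is an $(\omega,M,T)$-trap, then
\begin{equation}\label{bootstrap}
a(T)\le C\sigma\sqrt T+CM^{-1/2}b(T).
\end{equation}
This suffices. Indeed, the same pair is a trap for every dyadic $T'\le T$. Applying \eqref{bootstrap} to all of these and using the monotonicity of $a$, we get $\Theta(T)\le C\sigma+CM^{-1/2}\Theta(T)$. It remains to take $M_\omega=M$ large.

If $\Theta(T)\le M'\sigma$, then \eqref{bootstrap} is clear. Otherwise let $m$ be the least dyadic integer with $\Theta(m)>M'\sigma$. Then $2\le m\le T$ and
\begin{equation}\label{scalem}
a(m)\le b(m)\le2M'\sigma\sqrt m.
\end{equation}
By the induction hypothesis, there is no $(\omega-1,M',m)$-trap.

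\medskip\noindent\emph{Step 1: generic vectors.}
Put $\rho=Mb(T)$ and $\eta=\frac12e^{-M'b(m)}$. As $b(T)\ge b(m)\ge1$, taking $M\ge C$ ensures that
\begin{equation}\label{Mlarge}
e^{-\rho/2}\le\eta^d/(2d),\qquad 6d/M\le\kappa/8,\qquad 1/M\le\kappa^3/8.
\end{equation}
Choose $W\in\cZ$ and apply Lemma \ref{free}(2) to $A_T|_W$ with $\delta=\kappa/8$. Let $\cZ'$ be obtained from $\cZ$ by replacing $W$ with the nonzero subspaces given by that lemma. Its weight is at most $\omega-1$. Define sets of unit vectors
\[ \cN=\{v:\dist(v,\cZ)\le e^{-\rho}\},\qquad\cN'=\{v:\dist(v,\cZ')\le2\eta\},\qquad\cB=\cN\setminus\cN'. \]
Since there is no $(\omega-1,M',m)$-trap,
\begin{equation}\label{escape}
\P[v_k\notin\cN'\text{ for some }0\le k\le m]\ge1/M'\qquad\text{for every unit }v.
\end{equation}
If $v\in\cB$, then $\dist(v,W)\le e^{-\rho}\le\eta$, and $\pi_Wv$ has distance greater than $\eta$ from all the subspaces given by Lemma \ref{free}(2).

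Choose $\theta\in\KK^\times$ with $|\theta|$ maximal subject to $|\theta|\le e^{-\rho}$. Let $\Lambda=\pi_W+\theta(1-\pi_W)$, an invertible map of norm one. Distances belong to $|\KK|$, so $v\in\cB$ implies $\dist(v,W)\le|\theta|$, and hence $1\le\|\Lambda^{-1}v\|\le2$. For $v\in\cB$ put
\[ \Delta_k(v)=\log\frac{\|A_k\Lambda\|}{\|A_kv\|}=-\log|\Lambda^{-1}v|_k. \]
Then $\Delta_0=0$, $\Delta_k\ge-\log2$ and $\Delta_k-\Delta_{k-1}\le2\xi_k$. Let $R=2r+\log(4d\eta^{-d})$, so that $R\le C\sigma\sqrt m$ by \eqref{scalem}. Let $\tau_v$ be the first $k$ with $\Delta_k(v)>R$. We claim that
\begin{equation}\label{generic}
\P[\tau_v\le T]\le1/4\qquad(v\in\cB).
\end{equation}
By \eqref{basis}, the nonnegative variable $\log(\|A_T\|/\|A_T|_W\|)$ has mean at most $\log d+(d+1)a(T)\le3d\,b(T)$. So it exceeds $\rho/2$ with probability at most $\kappa/8$. Therefore, outside an event of probability at most $\kappa/4$,
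\[ \|A_T\|\le e^{\rho/2}\|A_T|_W\|\qquad\text{and}\qquad\|A_T\pi_Wv\|\ge d^{-1}\eta^d\|A_T|_W\|. \]
By \eqref{Mlarge}, these imply $\|A_T\Lambda\|\le2\|A_T|_W\|$ and $\|A_Tv\|\ge(2d)^{-1}\eta^d\|A_T|_W\|$. Thus $\P[\Delta_T(v)>R-2r]\le\kappa/4$. By Lemma \ref{persist}, this probability is at least $\kappa\,\P[\tau_v\le T]$, which proves \eqref{generic}.

\medskip\noindent\emph{Step 2: the cost of records.}
Let $L$ be as in Lemma \ref{records} and let $\cR$ be the set of $(2R,L)$-records of $\Lambda$ in $[1,T]$. Put $J(n)=\E\sum_{k\in\cR,\,k\le n}\xi_k$. We claim that
\begin{equation}\label{Jsum}
\sum_{n\text{ dyadic}}n^{-1/2}J(n)\le C\sigma.
\end{equation}
For $i\ge0$, let $p_i=\P[2^i\le\xi_1<2^{i+1}]$, and let $\Pi_i$ be the expected number of $k\in\cR$ with $2^i\le\xi_k<2^{i+1}$. Then $J(n)\le\sum_i2^{i+1}\min\{\Pi_i,np_i\}$. Summing two geometric series,
\[ \sum_{n\text{ dyadic}}n^{-1/2}\min\{\Pi_i,np_i\}\le C\sqrt{\Pi_ip_i}. \]
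We have $\sum4^ip_i\le\sigma^2$, and $\sum\Pi_i\le C$ by Lemma \ref{records}. The Cauchy--Schwarz inequality now gives \eqref{Jsum}.

\medskip\noindent\emph{Step 3: dependence of the mean on the starting point.}
Let $\chi_j(v)=\P[v_k\notin\cN\text{ for some }0\le k\le j]$. Fix a dyadic $n\in[m,T]$. For $0\le j\le n$ put $u_j^\pm=u_j\pm2a(n)\chi_j$, and let
\[ D=D(n)=\max_{0\le j\le n}\ \sup_{\|v\|=\|w\|=1}\big(u_j^-(v)-u_j^+(w)\big). \]
We have $0\le D\le2a(n)$. For a stopping time $\tau\le j$ we have $\chi_j(v)\ge\E\chi_{j-\tau}(v_\tau)$, and so
\begin{equation}\label{subharm}
u_j^-(v)\le\E[S_\tau(v)+u^-_{j-\tau}(v_\tau)],\qquad u_j^+(w)\ge\E[S_\tau(w)+u^+_{j-\tau}(w_\tau)].
\end{equation}

We first show that for $v,w\notin\cN'$ and $j\le n$,
\begin{equation}\label{D0}
u_j^-(v)-u_j^+(w)\le D_0:=1+2LR+2J(n)+D/4.
\end{equation}
If $v$ or $w$ lies outside $\cN$, then $\chi_j=1$ at that point and the left side is at most zero. Otherwise $v,w\in\cB$, and we use \eqref{subharm} with $\tau=\min\{\tau_w,j\}$. We have
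\[ S_\tau(v)-S_\tau(w)=\Delta_\tau(w)-\Delta_\tau(v)\le\Delta_\tau(w)+1. \]
If $\Delta_\tau(w)>2LR$, then $\tau\in\cR$, with a unit multiple of $\Lambda^{-1}w$ as witness, and $\Delta_\tau(w)\le R+2\xi_\tau$. Hence $\E\Delta_\tau(w)\le2LR+2J(n)$. The difference $u^-_{j-\tau}(v_\tau)-u^+_{j-\tau}(w_\tau)$ is at most zero when $\tau=j$, and at most $D$ when $\tau<j$. The latter event has probability at most $1/4$ by \eqref{generic}. This proves \eqref{D0}.

Now let $v,w$ be arbitrary. If $j<m$, then $u_j^-(v)-u_j^+(w)\le2a(m)$. Suppose $j\ge m$. Run the walk from $v$ until it is first outside $\cN'$, or until time $m$ if that comes earlier. Call the stopping time $\tau$ and the position reached $v'$. Since $\chi_j$ increases with $j$, we have $u^-_{j-\tau}\le u^-_{j-m}+a(m)$. So \eqref{subharm} gives
\[ u_j^-(v)\le2a(m)+\E u^-_{j-m}(v'). \]
In the same way $u_j^+(w)\ge-2a(m)+\E u^+_{j-m}(w')$, where we construct $w'$ from an independent walk. By \eqref{escape}, both $v'$ and $w'$ lie outside $\cN'$ with probability at least $(M')^{-2}$. Therefore either $D\le D_0$, or
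\[ D\le4a(m)+(M')^{-2}D_0+\big(1-(M')^{-2}\big)D. \]
In both cases $D\le4(M')^2a(m)+D_0$. Absorbing the term $D/4$ gives $D(n)\le C(\sigma\sqrt m+J(n))$. By \eqref{Jsum},
\begin{equation}\label{Dsum}
\sum_{m\le n\le T,\ n\text{ dyadic}}n^{-1/2}D(n)\le C\sigma.
\end{equation}
Also, by the definition of $D(n)$, the constants $\beta_{j,n}=\inf_wu_j^+(w)$ satisfy
\begin{equation}\label{nearconst}
|u_j(v)-\beta_{j,n}|\le D(n)+2a(n)\chi_j(v)\qquad(j\le n,\ \|v\|=1).
\end{equation}

\medskip\noindent\emph{Step 4: dyadic martingale decomposition.}
Let $S_k=S_k(x)$, and let $\zeta$ be the first $k$ with $x_k\notin\cN$. By the definition of a trap, $\P[\zeta\le T]\le1/M$. Fix $N\le T$. For dyadic $n\in[m,T]$ put
\[ G_n=\sum_{0\le i<T/n}\E\big[S_{\min\{(i+1)n,N\}}-S_{\min\{in,N\}}\,\big|\,\cF_{in}\big]. \]
Then $G_T=u_N(x)$. The variable $S_N-G_m$ is a sum of $T/m$ martingale differences of $L^2$ norm at most $a(m)$. So $\|S_N-G_m\|_2\le C\sigma\sqrt T$ by \eqref{scalem}. For $n<T$,
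\[ G_n-G_{2n}=\sum_{0\le i<T/2n}\big(Y_i-\E[Y_i\,|\,\cF_{2in}]\big),\qquad Y_i=u_{j_i}(x_{(2i+1)n}), \]
where $j_i=\min\{n,(N-(2i+1)n)^+\}$. Let $\Gamma_n$ be the same sum with its $i$th term multiplied by $1_{\{\zeta>2in\}}$. Its terms are still orthogonal, and $\Gamma_n=G_n-G_{2n}$ on $\{\zeta>T\}$. By \eqref{nearconst} and the Markov property, the second moment of the $i$th term is at most
\[ \E\big[1_{\{\zeta>2in\}}(Y_i-\beta_{j_i,n})^2\big]\le2D(n)^2+8a(n)^2\,\P[2in<\zeta\le2(i+1)n]. \]
Hence $\|\Gamma_n\|_2\le D(n)\sqrt{T/n}+3M^{-1/2}a(n)$.

We sum over dyadic $n\in[m,T)$, using \eqref{Dsum} and $a(n)\le\Theta(T)\sqrt n$. On $\{\zeta>T\}$, the variable $S_N-u_N(x)$ agrees with $S_N-G_m+\sum_n\Gamma_n$, whose $L^2$ norm is at most $Ct_0$, where
\[ t_0=\sigma\sqrt T+M^{-1/2}b(T). \]
By Chebyshev's inequality and \eqref{Mlarge}, after enlarging $C$ we have $\P[|S_N-u_N(x)|>Ct_0]\le\kappa^3/4$ for every $N\le T$. Lemma \ref{onevector} now gives \eqref{bootstrap}.
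\end{proof}

\section{Large deviations for linear cocycles}\label{ldesec}

We first transfer Theorem \ref{core} from $\bar\mu$ to $\mu$.

\begin{prop}\label{L2}
Let $\mu_0$ be irreducible (resp.\ essentially irreducible). There are a weak (resp.\ $W^1_{\log}$) neighborhood $\cU$ of $\mu_0$ and a constant $C_0$ such that $\|Z_n(x)\|_2\le C_0\sigma\sqrt n$ for all $n$, all unit $x$ and all $\mu\in\cU$ with $\sigma^2=\int\xi^2d\mu<\infty$.
\end{prop}
\begin{proof}
Take $\cU$ from Proposition \ref{spreadprop}. Let $T_k$ be a random walk with steps uniform on $\{1,\dots,\ell\}$, independent of the $g_i$. Then $(A_{T_k})$ is a $\bar\mu$-walk. Denote its maximal deviation by $\bar Z_n(x)$. Since $\xi$ is subadditive, $\int\xi^2d\bar\mu\le\ell^2\sigma^2$. Each $j\le n$ lies in $[T_k,T_k+\ell)$ for some $k\le n$, so
\[ Z_n(x)\le\bar Z_n(x)+\sigma\max_{k\le n}|T_k-\E T_k|+\ell\big(\sigma+\max_{i\le n}\xi_i\big). \]
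Each term has $L^2$ norm at most $C\sigma\sqrt n$, the first by Theorem \ref{core} and the second by Doob's inequality.
\end{proof}

\subsection{Proof of the main inequality}
\begin{proof}[Proof of Theorem \ref{main}]
By compactness it is enough to work near one $\mu_0\in K$. Take $\cU$ and $C_0$ from Proposition \ref{L2}. Let $\mu^y$ be $\mu$ conditioned on $\{\xi\le y\}$. In either topology, $\mu_k\to\mu_0$ and $y_k\to\infty$ imply $\mu_k^{y_k}\to\mu_0$. Both topologies are metrizable, so there are $y_0$ and a neighborhood $\cU'$ of $\mu_0$ such that $\mu^y\in\cU$ whenever $\mu\in\cU'$ and $y\ge y_0$.

Fix $\mu\in\cU'\cap\mathcal P^1_{\log}$ and $y\ge1$. Write $h=h_\mu(y)$ and $H_n=\sum_{i\le n}\xi_i1_{\{\xi_i>y\}}$. Then
\[ h\ge y^{-2},\qquad\P[\xi_1>y]\le h,\qquad\E H_n\le nyh,\qquad\E[\xi_1^21_{\{\xi_1\le y\}}]\le y^2h. \]
We always have $Z_n(x)\le H_n+ny+n(y+yh)$. This proves \eqref{master} when $h\ge\min\{1/2,y_0^{-2}\}$. So we may assume $h<1/2$ and $y\ge y_0$.

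Let $m=\lfloor1/h\rfloor\ge1/(2h)$ and $\lambda'=\lambda_1(\mu^y)$, and let $Z'_m(v)$ be the maximal deviation of the $\mu^y$-walk. Since $\int\xi^2d\mu^y\le2y^2h$, Proposition \ref{L2} gives $\P[Z'_m(v)>4C_0y]\le1/4$ for all unit $v$. The centered increments of this walk are at most $2y$ in absolute value. So the Markov property yields $\P[Z'_m(v)>j(4C_0+2)y]\le4^{-j}$ for all $j$. Hence there is $c=c(C_0)>0$ with
\begin{equation}\label{blockexp}
\sup_{\|v\|=1}\E e^{cZ'_m(v)/y}\le2.
\end{equation}

Return to the $\mu$-walk. Condition on the set of $i\le n$ with $\xi_i>y$, and on the corresponding factors. Let $N$ be the number of these indices. The remaining factors are i.i.d.\ with law $\mu^y$, and their indices split into at most $2nh+1+N$ intervals of length at most $m$. Let $Y$ be $Ny$ plus the sum, over these intervals, of the maximal deviation from slope $\lambda'$ accumulated within the interval. As $|\lambda'|\le y$,
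\begin{equation}\label{pathwise}
\max_{k\le n}\big|\log\|A_kx\|-k\lambda'\big|\le H_n+Y.
\end{equation}
We apply \eqref{blockexp} to the intervals in succession. Since $N$ is binomial with mean at most $nh$, we get
\[ \E e^{cY/y}\le2^{2nh+1}\,\E(2e^c)^N\le2e^{Cnh}. \]
By Jensen's inequality, $\E Y\le Cy(nh+1)$. Taking expectations in \eqref{pathwise} and using \eqref{identify}, we find $|\lambda_1(\mu)-\lambda'|\le Cyh$. Therefore $Z_n(x)\le H_n+Y+Cnyh$, and Markov's inequality for $e^{cY/y}$ gives \eqref{master}.
\end{proof}

\subsection{The three moment regimes}
We use the following scalar inequalities.

\begin{fact}\label{scalar}
Let $\Sigma_n$ be a sum of $n$ i.i.d.\ copies of a centered real variable $X$. Then $\P[\Sigma_n>n\ve]$ obeys bounds (1) and (2) of Corollary \ref{regimes} if $\E|X|^p\le M$, and bound (3) if $\E e^{\alpha|X|^\delta}\le M$. The constants depend only on $M$ and $p$ (or $\alpha,\delta$), and on $\ve$ in (2).
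\end{fact}

Bound (1) follows from \cite{vBE} for $p\le2$ and from \cite{FN} for $p>2$. For bound (3), see \cite{GSS}. Bound (2) follows from the Fuk--Nagaev inequality \cite{FN}
\[ \P[\Sigma_n>t]\le n\P[X>t/k]+\big(ek^{q-1}nt^{-q}\,\E|X|^q\big)^k,\qquad q=\min\{p,2\}, \]
on taking $t=n\ve$ and $k=p/(q-1)$.

\begin{proof}[Proof of Corollary \ref{regimes}]
Let $q=\min\{p,2\}$ in (1) and (2), and $q=2$ in (3). The moment assumption gives $\int\xi^qd\mu\le M_1$ with $M_1$ independent of $\mu$, and so $yh_\mu(y)\le M_1y^{1-q}$. Let $C_1\ge1$ be a constant for which \eqref{master} holds, and define $y$ by $C_1M_1y^{1-q}=\ve/4$. Let $H_n=\sum_{i\le n}\xi_i1_{\{\xi_i>y\}}$ as before.

If $y\ge1$, then $\E H_n\le n\ve/4$, and \eqref{master} with $s=n\ve/(4C_1y)$ gives
\begin{equation}\label{reduce}
Q_n(\ve)\le2\exp\big(-cn\ve^{q/(q-1)}\big)+\P[H_n-\E H_n>n\ve/4].
\end{equation}
If $y<1$, then $H_n=\sum_{i\le n}\xi_i$ and $\ve\ge4\E\xi_1$. So $Z_n(x)\le H_n-\E H_n+n\ve/2$, and \eqref{reduce} still holds.

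Fact \ref{scalar} bounds the second term of \eqref{reduce}. The first term is $2e^{-cn\ve^2}$ when $q=2$, and is at most $C\ve^{-p}n^{1-p}$ when $q=p$. For fixed $\ve$ it decays exponentially, as needed for (2). The statement for $\|A_k\|$ follows from \eqref{basis} when $n\ve\ge2\log d$. The range in which $n\ve$ is bounded is covered by enlarging the constants.
\end{proof}

\subsection{Matrix coefficients}
We use a deterministic comparison in the spirit of \cite[Lemma 4.7]{BQ}. For unit $f,x$ and any matrix $B$,
\begin{equation}\label{minor}
|f(Bx)|\,\|B\|\ge\|f\circ B\|\,\|Bx\|-\|{\wedge^2B}\|.
\end{equation}
To see this, choose unit $f',x'$ with $|f'(Bx)|=\|Bx\|$ and $|f(Bx')|=\|f\circ B\|$, and note that $|f(Bx)f'(Bx')-f(Bx')f'(Bx)|\le\|{\wedge^2B}\|$.

\begin{proof}[Proof of Theorem \ref{coefficients}]
It is enough to treat the $\mu\in K$ near a given $\mu_0\in K$. Recall that $\frac1m\E\log\|{\wedge^2A_m}\|\to\lambda_1+\lambda_2$. By Lemma \ref{fkh}, there are $m$ and $\gamma\in(0,1]$ such that
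\[ \E\log\|{\wedge^2A_m}\|<2\inf_{\|x\|=1}\E\log\|A_mx\|-2m\gamma \]
for $\mu_0$, and hence for all nearby $\mu$. The infimum is superadditive in $m$, so it is at most $m\lambda$, where $\lambda=\lambda_1(\mu)$. Thus $\log\|{\wedge^2A_n}\|$ is bounded above by a sum of $\lfloor n/m\rfloor$ i.i.d.\ variables of mean at most $2m(\lambda-\gamma)$, plus fewer than $m$ terms $2\xi_i$. By Fact \ref{scalar}, the probability that $\log\|{\wedge^2A_n}\|>n(2\lambda-\gamma)$ obeys the required bounds for $\ve=1$, and so for all $\ve\le1$.

Put $\ve'=\gamma\ve/4$. We apply Corollary \ref{regimes} to $K$, and to the set of transposed measures, which are irreducible and have the same exponents. It shows that $\log\|A_n\|$, $\log\|A_nx\|$ and $\log\|f\circ A_n\|$ all lie within $n\ve'$ of $n\lambda$, outside an event whose probability obeys the required bounds. Outside both exceptional events, and for $n\ve'\ge1$, inequality \eqref{minor} gives
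\[ n(\lambda-\ve)\le n(\lambda-3\ve')-\log2\le\log|f(A_nx)|\le n(\lambda+\ve'). \]
The range $n\ve'<1$ is covered by enlarging the constants.
\end{proof}

\section{Optimality}\label{optimalsec}
\subsection{The algebraic hypothesis}
\begin{proof}[Proof of Theorem \ref{converse}]
There is an invariant subspace $W$ of dimension $0<k<d$ with $\lambda_1(\mu,V/W)=\lambda_1(\mu)\ge\lambda_1(\mu,W)$. Choose $t\in\KK$ with $|t|>1$. Let $g_0$ act by $t^{k-d}$ on $W$ and by $t^k$ on a complement, and put $\mu_\theta=(1-\theta)\mu+\theta\,\delta_{g_0}*\mu$. As $g_0$ is scalar on $W$ and on $V/W$,
\[ \lambda_1(\mu_\theta,W)=\lambda_1(\mu,W)-\theta(d-k)\log|t|<\lambda_1(\mu)+\theta k\log|t|=\lambda_1(\mu_\theta,V/W)\le\lambda_1(\mu_\theta). \]
So any unit $x\in W$ has the stated property.

On the other hand, $yh_{\mu_\theta}(y)\to0$ as $y\to\infty$. Hence \eqref{master} for $\mu_\theta$, with any constant, would force $S_n(x)/n\to0$ in probability. Since $\mu_\theta\to\mu$ in $W^1_{\log}$ as $\theta\to0$, inequality \eqref{master} holds on no neighborhood of $\mu$. The other implication is Theorem \ref{main}.
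\end{proof}

\subsection{The rates}
The Gaussian terms in Corollary \ref{regimes} are forced by the central limit theorem of \cite{BQ}. For the other terms, let $\mu_0$ be uniform on $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For large $j$ put
\[ \mu_j=(1-\theta_j)\mu_0+\theta_j\delta_{B_j},\qquad B_j=\mathrm{diag}(e^{3j},e^{-3j}), \]
where $j\theta_j\to0$. These measures on $\SL_2(\R)$ are strongly irreducible and contracting, and $\lambda_1(\mu_j)\le\int\log\|g\|\,d\mu_j<1$. All the matrices have nonnegative entries, with upper left entry at least one. So if $B_j$ occurs among the first $j$ factors, then $\log\|A_je_1\|\ge3j$. For the $\mu_j$-walk we therefore have
\[ \P[S_j(e_1)>j]\ge1-(1-\theta_j)^j\ge j\theta_j/2. \]

Take $p>1$ and $\theta_j=j^{-p}/\log j$. Then $\mu_j\to\mu_0$ weakly and the logarithmic moments of order $p$ converge. So $\mu_0$ and the $\mu_j$ form a compact set in the topology $W^p_{\log}$ of \cite{HR}. Any uniform majorant for $\ve=1$ satisfies $C_j\ge j^{1-p}/(2\log j)$ for all large $j$. Thus the exponent $1-p$ cannot be lowered, and $\sum j^{p-2}C_j=\infty$, as claimed in Remark \ref{correction}.

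Now take $\theta_j=e^{-2(3j)^\delta}$. Then the integrals of $\exp((\log\|g\|)^\delta)$ converge, so the family is compact in the corresponding topology of \cite{HR}. The deviation probability at time $j$ is at least $e^{-2(3j)^\delta}$, so the exponent $\delta$ cannot be raised.

\begin{thebibliography}{CDM17}
\bibitem[AS21]{AS} R. Aoun and C. Sert, \emph{Random walks on hyperbolic spaces: concentration inequalities and probabilistic Tits alternative}, arXiv:2101.08222.
\bibitem[AEV23]{AEV} A. Avila, A. Eskin and M. Viana, \emph{Continuity of the Lyapunov exponents of random matrix products}, arXiv:2305.06009.
\bibitem[vBE65]{vBE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. 36 (1965).
\bibitem[BM26]{BM} P. G. Barrientos and D. Malicet, \emph{Limit theorems for random matrix products with a simple top Lyapunov exponent}, arXiv:2610.12678.
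\bibitem[BQ16]{BQ} Y. Benoist and J.-F. Quint, \emph{Central limit theorem for linear groups}, Ann. Probab. 44 (2016).
\bibitem[CDM17]{CDM} C. Cuny, J. Dedecker and F. Merlev\`ede, \emph{Large and moderate deviations for the left random walk on $GL_d(\R)$}, ALEA 14 (2017), arXiv:1610.07361.
\bibitem[DG25]{DG} P. Duarte and T. Graxinha, \emph{H\"older continuity of Lyapunov exponents for non-invertible and non-compact random cocycles}, arXiv:2506.04124.
\bibitem[DK16]{DK16} P. Duarte and S. Klein, \emph{Lyapunov exponents of linear cocycles: continuity via large deviations}, Atlantis Press, 2016.
\bibitem[DK20]{DK20} P. Duarte and S. Klein, \emph{Large deviations for products of random two dimensional matrices}, Comm. Math. Phys. 375 (2020), arXiv:1810.08194.
\bibitem[Fen09]{Fe} D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. 170 (2009).
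\bibitem[FN71]{FN} D. Kh. Fuk and S. V. Nagaev, \emph{Probability inequalities for sums of independent random variables}, Theory Probab. Appl. 16 (1971).
\bibitem[Fur63]{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem[FK83]{FK} H. Furstenberg and Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).
\bibitem[GSS21]{GSS} F. G\"otze, H. Sambale and A. Sinulis, \emph{Concentration inequalities for polynomials in $\alpha$-sub-exponential random variables}, Electron. J. Probab. 26 (2021).
\bibitem[Hen84]{He} H. Hennion, \emph{Loi des grands nombres et perturbations pour des produits r\'eductibles de matrices al\'eatoires ind\'ependantes}, Z. Wahrsch. Verw. Gebiete 67 (1984).
\bibitem[HR25]{HR} O. Hurtado and S. Raman, \emph{Uniform estimates for random matrix products and applications}, arXiv preprint, April 2025.
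\bibitem[LP82]{LP} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Lecture Notes in Math. 928, Springer, 1982.
\bibitem[MW00]{MW} M. Maxwell and M. Woodroofe, \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. 28 (2000).
\bibitem[PU05]{PU} M. Peligrad and S. Utev, \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. 33 (2005).
\bibitem[Pen24]{Pe} A. P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2402.05751.
\bibitem[Tsa99]{Ts} J. Tsay, \emph{Some uniform estimates in products of random matrices}, Taiwanese J. Math. 3 (1999).
\end{thebibliography}

\end{document}
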